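\documentclass[a4paper]{article}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}

\newcommand{\smnoind}{\smallskip\noindent}
\newcommand{\id}{{\rm id}}
\newcommand{\cb}{{\rm cb}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\OV}{\mathbf{V}}
\newcommand{\BK}{\mathbf{K}}

\newenvironment{prf}{\noindent\textbf{Proof:} }{\hfill $\Box$\medskip}

\begin{document}

\title{An elementary proof of the Huang--Ng characterization of unital operator spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Huang and Ng proved that a matricially normed space $\OV$ with a norm one element $u$ embeds completely isometrically in some $\CL(H)$, with $u$ going to the identity, exactly when $n_\cb(\OV;u)=1$.
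In this note, we prove their theorem from the definitions, using one compression and one direct sum.
The same two paragraphs give the isomorphic version of the theorem, with the exact constant.
As an application, we recover their description of operator systems without using the Arveson extension theorem.
\end{abstract}

\section{Introduction}

A unital operator space is a subspace of $\CL(H)$ containing $\id_H$, equipped with the matrix norms that it inherits.
Huang and Ng \cite[Theorem 2.9]{HN} characterized these spaces by the equality $n_\cb(\OV;u)=1$, which says that the unital complete contractions into matrix algebras determine all the matrix norms.
Blecher and Neal \cite{BN} then found a different criterion, involving only the norms of certain rows and columns, and proved it by means of the ternary envelope.

\medskip

In this note, we give a self-contained proof of the theorem of Huang and Ng.
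It uses no compactness, no representation theory of $C^*$-algebras, no auxiliary operator space and no approximation lemma.
The point is to work with one vector at a time.
Although the norm of an operator $T$ need not be attained by a finite dimensional compression, each vector $T\xi$ is reproduced exactly by such a compression.

\medskip

The ingredients are known.
Summing over all matrix states is a standard device, familiar from the representation theorem of Choi and Effros (see \cite{CE} or \cite[Chapter 13]{Pau}).
Huang and Ng themselves point out, just after their proof, that this sum can be used.
They trace the use of compressions to Blecher, Ruan and Sinclair \cite[Proposition 1.5]{BRS}.
The compression to the span of $\xi$ and $T\xi$ appears, for instance, in Kleski's construction of norm attaining matrix states \cite[Section 2]{Kl}, and we use its matrix version.
What we offer is therefore a shorter deduction rather than a new method.
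Subsection \ref{compare} says exactly what is saved, and Section \ref{appl} applies the same compression to operator systems.

\section{Complete geometric unitaries}

\begin{ntn}
In what follows, $\OV$ is a matricially normed space.
This means a complex vector space with a norm on each $M_k(\OV)$ such that $\|\alpha x\beta\|\leq\|\alpha\|\|x\|\|\beta\|$ for scalar matrices $\alpha,\beta$ of suitable sizes.
We fix $u\in\OV$ with $\|u\|=1$.
A linear map $\Theta:\OV\to\CL(H)$ is \emph{unital} if $\Theta(u)=\id_H$.
For $x=(x_{ij})\in M_k(\OV)$, we write $\Theta_k(x)$ for the operator $(\Theta(x_{ij}))$ on $H^k$.
\end{ntn}

\subsection{Definitions and the main theorem}

Following \cite{HN}, let $\CS_n(\OV;u)$ be the set of unital complete contractions from $\OV$ to $M_n=\CL(\mathbb{C}^n)$, and put
$$\gamma_k^u(x)\ :=\ \sup\{\|\varphi_k(x)\|: n\in\mathbb{N};\ \varphi\in\CS_n(\OV;u)\}\qquad (x\in M_k(\OV)),$$
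$$n_\cb(\OV;u)\ :=\ \inf\{\gamma_k^u(x): k\in\mathbb{N};\ x\in M_k(\OV);\ \|x\|=1\}.$$
An empty supremum is read as $0$ and an empty direct sum as $\{0\}$, so we need not check that the sets $\CS_n(\OV;u)$ are non-empty.
One calls $u$ a \emph{complete geometric unitary} when $n_\cb(\OV;u)>0$, and a \emph{complete strict geometric unitary} when $n_\cb(\OV;u)=1$.

\medskip

Each $\gamma_k^u$ is homogeneous and is dominated by the norm.
Hence $n_\cb(\OV;u)\leq 1$, and the inequality $n_\cb(\OV;u)\geq c$ means that
\begin{equation}
\label{gamma}
c\|x\|\ \leq\ \gamma_k^u(x)\ \leq\ \|x\|\qquad (k\in\mathbb{N};\ x\in M_k(\OV)).
\end{equation}

The case $c=1$ of the following result is \cite[Theorem 2.9]{HN}.
Letting $c$ vary, one also obtains the isomorphic version \cite[Corollary 2.10(a)]{HN}.

\begin{thm}
\label{main}
Let $0<c\leq 1$.
Then $n_\cb(\OV;u)\geq c$ if and only if there are a Hilbert space $H$ and a unital linear map $\Theta:\OV\to\CL(H)$ with
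\begin{equation}
\label{theta}
c\|x\|\ \leq\ \|\Theta_k(x)\|\ \leq\ \|x\|\qquad (k\in\mathbb{N};\ x\in M_k(\OV)).
\end{equation}
In particular, $n_\cb(\OV;u)=1$ if and only if $\OV$ admits a unital complete isometry into some $\CL(H)$.
\end{thm}
\begin{prf}
$\Leftarrow$).
Take $x\in M_k(\OV)$ and a unit vector $\xi\in H^k$.
Let $K\subseteq H$ be the span of the $2k$ entries of $\xi$ and $\Theta_k(x)\xi$, and let $P$ be the orthogonal projection onto $K$.
The map $\varphi(v):=P\Theta(v)|_K$ is unital.
It is completely contractive because $\varphi_m(y)$ is the compression of $\Theta_m(y)$ to $K^m$ for every $y\in M_m(\OV)$.
Thus $\varphi\in\CS_n(\OV;u)$, once $K$ is identified with $\mathbb{C}^n$ by an orthonormal basis.
As both $\xi$ and $\Theta_k(x)\xi$ lie in $K^k$,
\begin{equation}
\label{exact}
\Theta_k(x)\xi\ =\ \varphi_k(x)\xi.
\end{equation}
So $\|\Theta_k(x)\xi\|\leq\gamma_k^u(x)$ for every unit vector $\xi$, and \eqref{theta} gives \eqref{gamma}.

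\smnoind
$\Rightarrow$).
Let $H:=\bigoplus_{n}\bigoplus_{\varphi\in\CS_n(\OV;u)}\mathbb{C}^n$, and let $\Theta(v)$ act as $\varphi(v)$ on the summand indexed by $\varphi$.
A vector $\xi\in H^k$ is a square summable family of vectors $\xi_\varphi\in(\mathbb{C}^n)^k$, and
$$\|\Theta_k(x)\xi\|^2\ =\ \sum_\varphi\|\varphi_k(x)\xi_\varphi\|^2\ \leq\ \gamma_k^u(x)^2\|\xi\|^2.$$
Thus $\Theta$ is a unital linear map into $\CL(H)$ with $\|\Theta_k(x)\|\leq\gamma_k^u(x)$.
Vectors supported at a single $\varphi$ show that $\|\Theta_k(x)\|\geq\|\varphi_k(x)\|$.
So $\|\Theta_k(x)\|=\gamma_k^u(x)$, and \eqref{gamma} gives \eqref{theta}.
\end{prf}

\begin{rem}
(a) The proof does not use the inequality $\|\alpha x\beta\|\leq\|\alpha\|\|x\|\|\beta\|$.
It holds for any sequence of norms on the spaces $M_k(\OV)$, over the real or the complex field.

\smnoind
(b) The space $K$ has dimension at most $2k$.
Applying \eqref{exact} with $\Theta$ replaced by any element of any $\CS_m(\OV;u)$, one sees that the values $n\leq 2k$ suffice in the definition of $\gamma_k^u$.
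\end{rem}

\subsection{Relationships with the earlier arguments}
\label{compare}

The argument written in \cite{HN} relies on the following, none of which is needed above.

\smnoind
(a) The embedding is first made into the $C^*$-algebra $\bigoplus_n C(\CS_n(\OV;u),M_n)$.
This uses the compactness of $\CS_n(\OV;u)$, which is obtained through the regularization of $\OV$ \cite[Remarks 2.2 and 2.4(c)]{HN}.
A faithful unital representation is then required to reach a Hilbert space.

\smnoind
(b) The converse quotes a lemma that approximates operator norms by norms of compressions \cite[Lemma 2.8]{HN}.
It concludes by way of a quotient operator space $\OV_u$ \cite[Lemmas 2.5 and 2.6(a)]{HN}.

\smnoind
(c) The isomorphic version is a separate deduction.
It uses \cite[Lemma 2.6(b) and Proposition 2.7(b)]{HN}, and the latter is derived from a consequence of the Arveson extension theorem.

\medskip

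The shortest earlier route known to us replaces (a) by the alternative that Huang and Ng indicate without details, namely to take the direct sum and adapt the proof of Ruan's theorem in \cite[2.3.5]{ER}.
Our implication $\Rightarrow$) is that suggestion written out, and it turns out to need only the norm of a diagonal operator.
Compared with this route, the gain is modest: the identity \eqref{exact} takes the place of (b), and (c) disappears.

\section{An application to operator systems}
\label{appl}

Let $\BK_u^k$ be the set of those $x\in M_k(\OV)$ for which $\varphi_k(x)\geq 0$ whenever $n\in\mathbb{N}$ and $\varphi\in\CS_n(\OV;u)$.
The next result is contained in \cite[Proposition 3.1]{HN}, where it rests on the Arveson extension theorem.
One half of it follows from \eqref{exact}.
The other half is the usual argument showing that unital contractive functionals are positive (see e.g.\ \cite[Chapter 2]{Pau}).

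\begin{prop}
\label{cone}
Let $\Theta:\OV\to\CL(H)$ be a unital complete isometry and $x\in M_k(\OV)$.
Then $x\in\BK_u^k$ if and only if $\Theta_k(x)\geq 0$.
\end{prop}
\begin{prf}
$\Rightarrow$).
For a unit vector $\xi\in H^k$, choose $\varphi$ as in \eqref{exact}.
Then $\langle\Theta_k(x)\xi,\xi\rangle=\langle\varphi_k(x)\xi,\xi\rangle\geq 0$.

\smnoind
$\Leftarrow$).
We may assume that $\|x\|\leq 1$, so that $\Theta_k(x)-\id$ is a self-adjoint contraction.
Take $\varphi\in\CS_n(\OV;u)$ and a unit vector $\zeta\in(\mathbb{C}^n)^k$, and put $z:=\langle\varphi_k(x)\zeta,\zeta\rangle$.
For every $t\in\mathbb{R}$,
$$|z-1-it|\ \leq\ \|x-(1+it)I_k\otimes u\|\ =\ \|\Theta_k(x)-(1+it)\,\id\|\ \leq\ \sqrt{1+t^2}.$$
Squaring gives $|z-1|^2-2t\,{\rm Im}\,z\leq 1$ for all $t$.
Hence $z$ is real and $|z-1|\leq 1$, so that $z\geq 0$.
\end{prf}

This yields \cite[Theorem 3.2]{HN} in the following concrete form.

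\begin{cor}
There is a unital complete isometry from $\OV$ onto a self-adjoint subspace of some $\CL(H)$ if and only if $n_\cb(\OV;u)=1$ and $\OV={\rm span}\,\BK_u^1$.
\end{cor}
\begin{prf}
A self-adjoint operator $a$ is the difference of the positive operators $a+\|a\|\id_H$ and $\|a\|\id_H$.
Hence a subspace containing $\id_H$ is self-adjoint exactly when its positive elements span it.
Now apply Theorem \ref{main} and Proposition \ref{cone}.
\end{prf}

\end{document}
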